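\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\M{{\cal M}}
\def\MM{{\overline{\cal M}}}
\def\cC{{\cal C}}
\def\cP{{\cal P}}
\def\L{{\cal L}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\CP{{\mathbb C}{\rm P}}
\def\Aut{{\rm Aut}}
\def\oD{{\overline{\Delta}}}
\def\qed{{\hfill $\diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
}

\title{Strebel polygons, Fubini--Study forms, and Kontsevich's
formula for intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the integrals of Kontsevich's $2$-forms
over the top cells of the ribbon graph complex are the intersection
numbers of the cotangent line classes on $\MM_{g,n}$. By sorting the
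sides of a Strebel polygon by length we construct a continuous map
from $\MM_{g,n}$ to a projective space. It classifies a power of the
cotangent line bundle and pulls the Fubini--Study form back to the
same multiple of Kontsevich's form. No comparison of compactifications
and no de Rham theory on cell complexes is needed.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $n\geq 1$ and $2g-2+n>0$. Denote by $\L_i$ the bundle over
$\MM_{g,n}$ of cotangent lines at the $i$th marked point $z_i$.
Kontsevich's proof of Witten's conjecture~\cite{Kontsevich} begins by
writing the intersection numbers of the classes $c_1(\L_i)$ as
integrals of explicit forms over cells indexed by ribbon graphs.
These cells cover only the open part $\M_{g,n}$, and the forms are
only piecewise smooth, so the identity has to be justified.

The justification due to Looijenga~\cite{Looijenga} and
Zvonkine~\cite{Zvonkine} has two parts. The first is a homeomorphism
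between a quotient of $\MM_{g,n}\times\R_+^n$ and a cell complex $A$
of stable ribbon graphs. The second is a theory of differential forms
and Chern classes on such complexes. Here we prove the identity
without either part. Apart from textbook material, we use only
Strebel's existence and uniqueness theorem, the resulting cells
in the moduli space of smooth curves, and the local structure of a
family of stable curves.

\subsection{The main steps of the argument}

Fix a list of perimeters ${\bf p}=(p_1,\dots,p_n)\in\R_+^n$.

{\bf 1.} Strebel's theorem singles out finitely many tangent
directions at each marked point of a stable curve. This finite subset
of a circle, which we call a polygon, varies continuously over
$\MM_{g,n}$. We never need to know how the sides of the polygons are
glued together in the limit.

{\bf 2.} An explicit formula assigns to a polygon a unit vector
in $\C^N$. It gives a continuous map $F_i:\MM_{g,n}\to\CP^{N-1}$ with
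$F_i^*{\cal O}(1)=\L_i^{\otimes M}$, where $M=N!$. On the cells, the
pull-back of the Fubini--Study form is exactly $M$ times Kontsevich's
form.

{\bf 3.} The map $(F_1,\dots,F_n)$ sends the complement of the top
cells to a set of smaller dimension. By an elementary degree argument
this complement does not contribute to the intersection numbers.

\medskip

The result is Theorem~1 of~\cite{Zvonkine}. Let $A_{\bf p}$ be the
part of $A$ where the perimeters equal $\bf p$. The complex $A$ and
Kontsevich's piecewise smooth $2$-forms $\omega_i$ on it are recalled
in Section~\ref{Ssec:cells}. As usual, the top cells carry the complex
orientation of $\M_{g,n}$ and all integrals are taken in the orbifold
sense.

\begin{theorem}\label{Thm:main}
For every ${\bf p}\in\R_+^n$ and all nonnegative integers
$d_1,\dots,d_n$ with sum $3g-3+n$,
$$
\int_{\MM_{g,n}} c_1(\L_1)^{d_1}\cdots c_1(\L_n)^{d_n}
=\int_{\text{\rm top cells of }A_{\bf p}}
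\omega_1^{d_1}\cdots\omega_n^{d_n}.
$$
\end{theorem}

\subsection{The organization of the paper}

Section~\ref{Sec:strebel} recalls the classical facts that we use.
Sections~\ref{Sec:cont}, \ref{Sec:FS}, and~\ref{Sec:Chern} carry out
the three steps. In Section~\ref{Ssec:earlier} we compare the proof
with earlier ones and say which ideas are borrowed.

Throughout, $\nu=6g-6+2n$ is the real dimension of $\MM_{g,n}$. We
assume $\nu>0$, since for $(g,n)=(0,3)$ the theorem reads $1=1$.

\section{Strebel's theorem}\label{Sec:strebel}

\subsection{Differentials and polygons}

Lengths on a curve with a quadratic differential $\varphi$ are
measured with $|\varphi|^{1/2}$. A point is {\em regular} if it is
not a zero, a marked point, or a node. Suppose that near $z_i$ we have
\begin{equation}\label{Eq:pole}
\varphi=-\Big(\frac{p_i}{2\pi}\Big)^2\,\frac{dz^2}{z^2}\,(1+O(z)).
\end{equation}
Then $z_i$ is surrounded by closed horizontal trajectories of length
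$p_i$. The largest open disc that they fill is the {\em disc domain}
$D_i$.

\begin{theorem}\label{Thm:Strebel}
{\rm (\cite{Strebel}, Theorems 23.2 and 23.5)}
Let $S$ be a compact connected Riemann surface with a nonempty finite
set of marked points $z_i$ and a finite set $Q$ of other points, such
that removing all of them leaves a surface of negative Euler
characteristic. Given numbers $p_i>0$, there is a unique quadratic
differential $\varphi$ on $S\setminus Q$ that is holomorphic outside
the marked points, satisfies~\eqref{Eq:pole} at each of them, and
whose disc domains have dense union.

It has at most simple poles on $Q$. Each $D_i\setminus\{z_i\}$ is a
flat half-infinite cylinder. The complement of the discs in $S$ is a
finite connected graph with horizontal edges, whose vertices are the
zeros of $\varphi$ and the points of $Q$.
\end{theorem}

Given a stable curve $C$, we apply this theorem to the normalization
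of each component that contains a marked point, with $Q$ the set of
preimages of the nodes. We call the result the {\em Strebel
differential} of $C$.

In each tangent direction at $z_i$ there is one vertical trajectory,
a radius of $D_i$. Either it ends at a vertex of the graph, or it
crosses an edge and continues along another radius to a marked point.

\begin{definition}
The $i$th {\em polygon} $V_i(C)$ is the finite set of tangent
directions at $z_i$ whose vertical trajectories end at a zero or at a
node.
\end{definition}

We give the circle of directions total length $1$. The arcs into which
$V_i(C)$ cuts it correspond to the sides of the $i$th face of the
graph, and a side of length $l$ gives an arc of length $l/p_i$.

\subsection{The cells and the forms $\omega_i$}\label{Ssec:cells}

If $C$ is smooth, its graph is a ribbon graph $G$ of genus $g$ with
$n$ numbered faces and all degrees at least $3$. There are finitely
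many such graphs, and each has at most $6g-6+3n$ edges. Let $\Delta_G$
be the set of positive edge lengths on $G$ giving the perimeters
$\bf p$. It is a bounded, relatively open convex polytope, possibly
empty.

Gluing a half-infinite cylinder to each face defines a map
$\Delta_G\to\M_{g,n}$. It is continuous, because a small change of
lengths is realized by a stretching with dilatation close to $1$. By
Theorem~\ref{Thm:Strebel}, every smooth curve arises in this way, and
isomorphisms of curves are the same as isomorphisms of metric ribbon
graphs. Thus the cells $\Delta_G/\Aut(G)$ partition $\M_{g,n}$ and
each $\Delta_G$ injects into the Teichm\"uller space
(see~\cite{Harer}). By invariance of domain, $\dim\Delta_G\leq\nu$,
and the cells of dimension $\nu$ are open suborbifolds. This orients
them. The integral over such a cell is the integral over $\Delta_G$
divided by $|\Aut(G)|$.

The complex $A$ is obtained by letting the perimeters vary and adding
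cells for the {\em stable} ribbon graphs. These are the graphs of
singular curves, in which the unmarked components are contracted to
points labelled by their arithmetic genus. The added cells never have
top dimension in $A_{\bf p}$. Indeed, the same gluing maps such a cell
continuously and injectively into the product of the Teichm\"uller
spaces of the marked components, punctured at the nodes, and this
product has dimension at most $\nu-2$. So the top cells of $A_{\bf p}$
are the cells $\Delta_G/\Aut(G)$ of dimension $\nu$.

On a cell of $A$, let $l_1,\dots,l_k$ be the lengths of the sides of
the $i$th face, in counterclockwise order around $z_i$. Kontsevich's
form is
\begin{equation}\label{Eq:omega}
\omega_i=\sum_{1\leq a<b\leq k}
d\Big(\frac{l_a}{p_i}\Big)\wedge d\Big(\frac{l_b}{p_i}\Big).
\end{equation}
Since $\sum d(l_a/p_i)=0$, it does not depend on the choice of the
first side, and the terms with $b=k$ may be omitted. Setting a length
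to zero gives the same formula for the polygon with that side erased.
Hence $\omega_i$ is a piecewise smooth form on $A$.

\section{Polygons form a continuous family}\label{Sec:cont}

Let $\cC\to B$ be the universal curve over an orbifold chart of
$\MM_{g,n}$. Consider smooth fibers $C_m$ tending to an arbitrary
fiber $C$. Near a smooth point of $C$ we use a holomorphic coordinate
$z$ along the fibers, chosen near $z_i$ so that the marked point is
$z=0$. This identifies the circles of directions at $z_i$ on all
nearby fibers. We need two standard facts (\cite{ACG}, Chapters X
and~XI).

\medskip

(a) The quadratic differentials with at most double poles at the
marked points and nodes, and with equal leading coefficients on the
two branches of each node, form a vector bundle over $B$. We fix a
norm on it. Convergence in this bundle implies uniform convergence of
the coefficients in the coordinates $z$, after multiplication by $z^2$
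in the case of a marked point.

(b) Remove from $C$ arbitrarily small discs around the branches of the
nodes. For large $m$ the remaining surface embeds in $C_m$, by maps
that respect the marked points and converge smoothly to its inclusion
in $\cC$. The complement of the image consists of annuli, one for each
node, which we call {\em necks}.

\medskip

We use the embeddings in (b) to regard loops in the smooth part of $C$
as loops in $C_m$. The stability of $C$ enters as follows:
\begin{equation}\label{Eq:neck}
\text{\em the core of a neck bounds no disc with at most one marked
point.}
\end{equation}
Indeed, such a disc, punctured at its marked point, has nonnegative
Euler characteristic. But the necks would cut it into annuli and
punctured components of $C$, and the latter have negative Euler
characteristic.

\begin{theorem}\label{Thm:cont}
The polygons $V_i(C_m)$ converge to $V_i(C)$ in the Hausdorff metric.
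\end{theorem}

\paragraph{Proof.} Let $\varphi_m$ be the Strebel differential of
$C_m$. It is enough to show that every subsequence has a further
subsequence with the stated limit, so we pass to subsequences freely.

{\bf 1. The sequence $\varphi_m$ is bounded.}

Otherwise we may assume that $\|\varphi_m\|\to\infty$ and that
$\varphi_m/\|\varphi_m\|$ has a nonzero limit. Every horizontal
trajectory of $\varphi_m/\|\varphi_m\|$ passing close to a given
regular point of the limit then contains an embedded segment whose
length is bounded below. But the closed trajectories are dense, and
their lengths $p_j\|\varphi_m\|^{-1/2}$ tend to $0$. This is a
contradiction.

We may therefore assume that $\varphi_m$ converges to a differential
$\varphi$ on $C$. It satisfies~\eqref{Eq:pole} at every marked point.

{\bf 2. On the marked components, $\varphi$ is the Strebel
differential.}

Let $S$ be such a component, so that $\varphi\not\equiv0$ on $S$. A
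horizontal trajectory can stop after finite length only at a zero or
at a node where $\varphi$ has at most a simple pole. Only finitely
many trajectories issue from these points. Hence, for a dense set of
regular points $y\in S$, the trajectory $\gamma$ through $y$ can be
followed for the length $\max p_j$ in both directions.

Fix such a $y$ and choose points $y_m\to y$ lying on closed
trajectories $\gamma_m$ of $\varphi_m$. We may assume that they all
surround the same point $z_j$, and so have length $p_j$. By the
continuous dependence of solutions of differential equations,
$\gamma_m$ converges to $\gamma$, which is therefore closed. Being
simple, $\gamma_m$ is isotopic to $\gamma$ in a thin annulus of
regular points.

The loop $\gamma_m$ bounds a disc containing no zero of $\varphi_m$
and no marked point except $z_j$. By~\eqref{Eq:neck} this disc
contains no neck. Thus $\gamma$ bounds a disc $\delta$ in the smooth
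part of $C$ whose only marked point is $z_j$. By Hurwitz's theorem,
$\varphi$ has no zero in $\delta$. For a suitable sign, the function
$$
w=\exp\Big(\pm\frac{2\pi\sqrt{-1}}{p_j}\int\sqrt\varphi\Big)
$$
is holomorphic on $\delta$, has a single simple zero, and has constant
modulus on $\gamma$. So it maps $\delta$ conformally onto a round disc
and takes horizontal trajectories to concentric circles. Hence
$y\in D_j$. The disc domains of $\varphi$ are thus dense in $S$, and
the uniqueness in Theorem~\ref{Thm:Strebel} proves the claim.

{\bf 3. A direction $x\notin V_i(C)$ has a neighborhood that misses
$V_i(C_m)$ for large $m$.}

The vertical trajectory of $\varphi$ in the direction $x$ runs through
regular points from $z_i$ to a marked point $z_j$. Near $z_i$ and
$z_j$ the vertical trajectories of $\varphi_m$ are the rays of the
coordinates $w_m$ defined as above and normalized by $w_m=z+O(z^2)$.
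By (a) these coordinates converge on fixed small discs. Outside these
discs our trajectory is a compact arc of regular points, and
continuous dependence applies. So for large $m$ all vertical
trajectories of $\varphi_m$ with directions close to $x$ run to $z_j$
without meeting a zero.

{\bf 4. An open arc $J$ centered at a direction $x\in V_i(C)$ meets
$V_i(C_m)$ for large $m$.}

Suppose that $J$ misses $V_i(C_m)$ for infinitely many $m$. For these
$m$ the vertical trajectories of $\varphi_m$ with directions in $J$
all cross the same edge. They sweep out an embedded flat strip
$\Sigma_m\subset C_m$, infinite in both directions, that contains no
zero and no marked point. Its width $4\varepsilon=p_i|J|$ does not
depend on $m$, and its middle line is the trajectory in the direction
$x$.

Let $q$ be the zero or node at which the vertical trajectory of
$\varphi$ in the direction $x$ ends. Since $\varphi$ has at most a
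simple pole at $q$, a small circle $\gamma$ around $q$, on the branch
in question, has length less than $\varepsilon$. This circle meets the
trajectory. As in paragraph~{\bf 3}, it follows that for large $m$ the
loop $\gamma\subset C_m$ passes within distance $\varepsilon$ of the
middle line of $\Sigma_m$. Its length is still less than
$\varepsilon$. So $\gamma$ lies in $\Sigma_m$ and bounds there a disc
with no zero and no marked point.

If $q$ is a node, this contradicts~\eqref{Eq:neck}. If $q$ is a smooth
point, this disc must be the small disc around $q$, because the other
side of $\gamma$ contains the marked points. But by Hurwitz's theorem
the small disc contains a zero of $\varphi_m$, again a contradiction.

\medskip

Since the circle is compact, paragraphs {\bf 3} and {\bf 4} give the
Hausdorff convergence. \qed

\bigskip

Smooth fibers are dense, so Theorem~\ref{Thm:cont} implies that $V_i$
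is continuous on all of $B$. For a smooth curve, $V_i$ is nonempty and
has at most
$$
N=2(6g-6+3n)
$$
points. By passing to the limit, the same holds for every stable
curve.

\section{Kontsevich's form as a Fubini--Study form}\label{Sec:FS}

\subsection{From polygons to unit vectors}

Put $M=N!$. Let $\cP$ be the space of nonempty subsets of $\R/\Z$ with
at most $N$ points, endowed with the Hausdorff metric. A set $V\in\cP$
cuts the circle into arcs $(t_j,t_j+\ell_j)$, $1\leq j\leq k$. We
number them {\em by decreasing length},
$\ell_1\geq\dots\geq\ell_k$, and put $\ell_j=0$ for $j>k$.

\begin{definition}
For $1\leq r\leq N$ set
\begin{equation}\label{Eq:s}
s_r(V)=\sqrt{r(\ell_r-\ell_{r+1})}\;
\exp\Big(-2\pi\sqrt{-1}\;\frac Mr\,(t_1+\dots+t_r)\Big),
\end{equation}
with $s_r(V)=0$ if $\ell_r=\ell_{r+1}$.
\end{definition}

This does not depend on how ties are broken: if $\ell_r>\ell_{r+1}$,
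then the set of the $r$ longest arcs is unambiguous. The exponential
is well defined because $M/r$ is an integer.

\begin{proposition}\label{Prop:s}
The map $s=(s_1,\dots,s_N)$ is a continuous map from $\cP$ to the unit
sphere of $\C^N$, and $s(V+t)=e^{-2\pi\sqrt{-1}Mt}s(V)$.
\end{proposition}

\paragraph{Proof.} We have
$\sum|s_r|^2=\sum r(\ell_r-\ell_{r+1})=\sum\ell_r=1$, and the rule for
rotations is clear from~\eqref{Eq:s}. Suppose that $V^{(m)}\to V$.
Each arc of $V$ is the limit of one arc of $V^{(m)}$, and the lengths
of the other arcs tend to $0$. So every $\ell_r$, and hence every
$|s_r|$, is continuous. If $s_r(V)\neq0$, then the $r$ longest arcs of
$V^{(m)}$ converge to those of $V$, so the exponential converges too.
\qed

\bigskip

Choose a Hermitian metric on $\L_i$. A unit covector $\xi$ at $z_i$
identifies the circle of directions with $\R/\Z$ by
$v\mapsto\arg\xi(v)/2\pi$. Multiplying $\xi$ by $e^{2\pi\sqrt{-1}t}$
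translates the image of $V_i(C)$ by $t$. Therefore
$s_r(V_i(C))\,\xi^{\otimes M}$ does not depend on $\xi$. By
Theorem~\ref{Thm:cont} and Proposition~\ref{Prop:s}, we have obtained
$N$ continuous sections of $\L_i^{\otimes M}$ with no common zero.
They define a continuous map
$$
F_i=[s_1:\dots:s_N]:\MM_{g,n}\to\CP^{N-1},\qquad
F_i^*{\cal O}(1)\simeq\L_i^{\otimes M}.
$$
Let $F=(F_1,\dots,F_n)$, with target $Y=(\CP^{N-1})^n$. Let $\eta_i$
be the Fubini--Study form of the $i$th factor, normalized to represent
$c_1({\cal O}(1))$. Its pull-back to the unit sphere is
$\frac1{2\pi}\,d\sum|s_r|^2\,d\arg s_r$, and
\begin{equation}\label{Eq:class}
F^*[\eta_i]=M\,c_1(\L_i).
\end{equation}

\subsection{The map $F$ on a cell}

Let $l$ be a point of the closed polytope $\oD_G$, so that some edge
lengths $l_e$ may vanish. Lay the sides of the $i$th face, divided by
$p_i$, one after another on $\R/\Z$, starting from $0$. Their
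endpoints form an element of $\cP$ that depends continuously on $l$.
Applying $s$ for every $i$, we get a continuous map
$$
f_G:\oD_G\to Y.
$$
On $\Delta_G$ it is the composition of the gluing map with $F$.

Divide $\oD_G$ according to the signs ($+$, $0$, or $-$) of all the
functions $l_e$ and $l_e-l_{e'}$. We obtain finitely many relatively
open convex polytopes, which we call {\em pieces}. The pieces of
dimension $\nu$ lie in the top cells and fill them up to a set of
measure zero.

\begin{proposition}\label{Prop:FS}
The map $f_G$ is smooth on every piece. On a piece of dimension $\nu$,
\begin{itemize}
\item[\rm(i)] $f_G^*\eta_i=M\omega_i$;
\item[\rm(ii)] the pull-back of any smooth $\nu$-form on $Y$ is
absolutely integrable.
\end{itemize}
\end{proposition}

\paragraph{Proof.} On a given piece, one fixed numbering sorts the
nonzero sides of the $i$th face by length. Thus
$s_r=\sqrt{u_r}\,e^{\sqrt{-1}\,\theta_r}$, where $u_r$ and $\theta_r$
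are affine functions of $l$, and $u_r$ is either positive or
identically zero on the piece. This proves the smoothness.

(i) Summation by parts gives
$$
\frac1{2\pi}\sum_r u_r\,d\theta_r
=-M\sum_{r\leq k}(\ell_r-\ell_{r+1})(dt_1+\dots+dt_r)
=-M\sum_j\ell_j\,dt_j .
$$
Hence $f_G^*\eta_i=M\sum dt_j\wedge d\ell_j$. This sum does not depend
on the numbering of the sides. In the counterclockwise numbering we
have $\ell_b=l_b/p_i$ and $t_b=\ell_1+\dots+\ell_{b-1}$, and the sum
becomes~\eqref{Eq:omega}.

(ii) The pull-back is a linear combination, with bounded coefficients,
of wedge products of $\nu$ forms of the types $d\sqrt{u_r}$ and
$d\theta_r$, taken from all the faces. If such a product is nonzero,
the corresponding affine functions $u_r$ and $\theta_r$ are
coordinates on the piece. The product is then the Jacobian of an
injective map to $\R^\nu$ with bounded image, so it is absolutely
integrable. \qed

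\section{The intersection numbers}\label{Sec:Chern}

\subsection{Integrating over an open subset}

The next proposition applies to any compact oriented orbifold $X$ of
dimension $\nu$ and any continuous map $F:X\to Y$. We set
$\eta=\eta_1^{d_1}\cdots\eta_n^{d_n}$, where $2\sum d_i=\nu$.

\begin{proposition}\label{Prop:int}
Let $U\subset X$ be an open suborbifold with a smooth structure, not
necessarily that of $X$, in which $F|_U$ is smooth. Assume that
\begin{itemize}
\item[\rm(i)] the compact set $Z=F(X\setminus U)$ is covered by
finitely many smooth images of manifolds of dimension less than $\nu$;
\item[\rm(ii)] the pull-back to $U$ of any smooth $\nu$-form on $Y$ is
absolutely integrable.
\end{itemize}
Then $\langle F^*[\eta],[X]\rangle=\int_U F^*\eta$.
\end{proposition}

\paragraph{Proof.} \

{\bf 1. The formula holds for any closed $\nu$-form $\theta$ that
vanishes near $Z$.}

Such a form defines a cohomology class relative to a neighborhood of
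$Z$. By excision, its pull-back comes from the class in $H^\nu_c(U)$
of the compactly supported form $F^*\theta$. The value of this class
on $[X]$ is $\int_UF^*\theta$. This argument works with any smooth
manifold in place of $Y$.

{\bf 2. If $\theta$ is an exact $\nu$-form on $Y$, then
$\int_UF^*\theta=0$.}

By a partition of unity, every $(\nu-1)$-form on $Y$ is a finite sum
of forms $h_1\,dh_2\wedge\dots\wedge dh_\nu$. So we may assume that
$\theta=h^*dy$, where $h:Y\to\R^\nu$ is smooth and $dy$ is the volume
form. The set $h(Z)$ is compact and has measure zero by (i). Let
$\chi$ be a smooth function with compact support in its complement.
Since $H^\nu(\R^\nu)=0$, paragraph~{\bf 1} applied to the map
$h\circ F$ and the form $\chi\,dy$ gives
$$
\int_U(\chi\circ h\circ F)\,F^*\theta=0 .
$$
Let $\chi$ increase to the indicator function of
$\R^\nu\setminus h(Z)$, and use (ii) and dominated convergence. The
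form $F^*\theta$ is the Jacobian of $h\circ F$, so it vanishes almost
everywhere on the preimage of the null set $h(Z)$. The claim follows.

{\bf 3. The form $\eta$ is cohomologous to a form that vanishes near
$Z$.}

The class $[\eta]$ is Poincar\'e dual to a product $H$ of linear
subspaces, of real codimension $\nu$ in $Y$. The group ${\rm U}(N)^n$
acts transitively on $Y$. By Sard's theorem and (i), a generic
translate of $H$ is disjoint from $Z$. A Thom form $\theta$ supported
in a thin tube around this translate has the required properties.

\medskip

Applying paragraph {\bf 1} to this $\theta$ and paragraph {\bf 2} to
$\eta-\theta$ proves the proposition. \qed

\subsection{Proof of Theorem~\ref{Thm:main}}

Take $X=\MM_{g,n}$ and the map $F$ of Section~\ref{Sec:FS}. Let $U$ be
the union of the images of all pieces of dimension $\nu$, with the
smooth structure given by the edge lengths. It is open in $X$, and by
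Proposition~\ref{Prop:FS} the map $F|_U$ is smooth and satisfies
condition (ii).

To check condition (i), we show that for every $C\notin U$ the point
$F(C)$ lies in the image under some $f_G$ of a piece of dimension less
than $\nu$. This is clear if $C$ is smooth. If $C$ is singular, it is
a limit of smooth curves. Passing to a subsequence, we may assume that
they come from points $l^{(m)}$ of a single $\Delta_G$ and that
$l^{(m)}\to l\in\oD_G$. The gluing map is continuous and $C$ is
singular, so $l\notin\Delta_G$. Thus $l$ lies in a piece of dimension
less than $\nu$. Finally, $F(C)=f_G(l)$ by the continuity of $F$ and
$f_G$.

Now~\eqref{Eq:class}, Proposition~\ref{Prop:int}, and
Proposition~\ref{Prop:FS}(i) give
\begin{align*}
M^{\nu/2}\int_{\MM_{g,n}}\prod_i c_1(\L_i)^{d_i}
&=\langle F^*[\eta],[X]\rangle=\int_UF^*\eta\\
&=M^{\nu/2}\sum_{\dim\Delta_G=\nu}\frac1{|\Aut(G)|}
\int_{\Delta_G}\prod_i\omega_i^{d_i}.
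\end{align*}
Dividing by $M^{\nu/2}$ proves the theorem. No genericity assumption
on $\bf p$ has been made. \qed

\subsection{Comparison with earlier work}\label{Ssec:earlier}

The forms $\omega_i$, the $1$-form $\sum\ell_j\,dt_j$, and the idea of
using a space of polygons as a classifying space for $\L_i$ are due to
Kontsevich~\cite{Kontsevich}. Igusa~\cite{Igusa} and Mnev and
Sharygin~\cite{MS} derive local combinatorial formulas for Chern
classes from this $1$-form. The topology of $\cP$ was studied by
Tuffley~\cite{Tuffley}. Formula~\eqref{Eq:s} combines two familiar
devices: the numbers $r(\ell_r-\ell_{r+1})$ are coordinates in the
barycentric subdivision of a simplex, and $(u_r,\theta_r)$ are
action-angle coordinates. We have not found this formula, or
Proposition~\ref{Prop:FS}(i), in the literature.

The closest earlier proof is Zvonkine's~\cite{Zvonkine}. Paragraphs
{\bf 1} and {\bf 2} in the proof of Theorem~\ref{Thm:cont} follow the
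plan of his Theorem~3, which is to take a limit of Strebel
differentials and to recognize it by its closed trajectories. He also
uses vertical trajectories to follow the edges in his Theorem~5, the
homeomorphism theorem first proved by Looijenga~\cite{Looijenga}. That
theorem requires the quotient compactification, a calculus of edge
contractions, and control of the genera of the contracted components.
We replace it by paragraphs {\bf 3} and {\bf 4}, which follow only the
vertices of the polygons. The homeomorphism is a stronger statement
than Theorem~\ref{Thm:cont}, and we neither use nor reprove it.
Likewise, formula~\eqref{Eq:s} and Proposition~\ref{Prop:int} replace
the de Rham and Chern--Weil theory of polytopal complexes
in~\cite{Zvonkine}, Section~5. All the cohomology classes that we use
are pulled back from a smooth manifold.

Two other routes use hyperbolic geometry. Arbarello, Cornalba, and
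Griffiths (\cite{ACG}, Chapters XVIII and XIX) work with the spines of
Bowditch and Epstein~\cite{BE} and extend the cell decomposition to
stable curves; see also the survey~\cite{Mondello}. Do~\cite{Do}
avoids the compactified complex. He obtains Kontsevich's combinatorial
formula from the asymptotics of the Weil--Petersson form together with
Mirzakhani's theorem expressing Weil--Petersson volumes through
intersection numbers.

\end{document}
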